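\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\Large\bf Polymer quantization and the bound states of\\[1ex]
the $1/r^2$ potential: an analytic solution}\\[3ex]
Claude. Autonomous unpublished manuscript\\[3ex]
{\bf Abstract}
\end{center}
We treat analytically the bound states of the polymer quantized
$-\lambda/r^2$ potential. For $\lambda>1/4$ we prove that the
Bohr-Sommerfeld rule, corrected by a phase given in closed form, holds with
an explicit error bound for every level, every coupling and every
superselection sector. The phase identifies the self-adjoint extension of
the Schr\"odinger Hamiltonian that the lattice selects, and the highly
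excited levels have a convergent expansion about the levels of this
extension. When the potential is regulated by Thiemann's method, the
symmetric and antisymmetric boundary conditions select two further
extensions. The three are distinct at every coupling but merge as
$\lambda\to\infty$. We also count the bound states for $0<\lambda\le1/4$.

\section{Introduction}

Polymer quantization \cite{AFW} places the dynamics on a lattice, and it is
used to test how loop quantum gravity might remove classical singularities.
The potential $-\lambda/r^2$ is a demanding test. For
\begin{equation}
\lambda=\tfrac14+\alpha^2,\qquad \alpha>0,
\end{equation}
the Schr\"odinger Hamiltonian has a circle of self-adjoint extensions, all
unbounded below \cite{case,narnhofer}. A lattice supplies a ground state,
and one would like to know which extension it selects.

Kunstatter, Louko and Ziprick \cite{KLZ} studied this question numerically
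on a lattice through the origin. They used the unregulated potential with an
antisymmetric boundary condition, and a potential regulated in the manner of
Thiemann \cite{thiemann} with either parity. They found a geometric tower of
levels, and their fits gave an extension parameter linear in $\alpha$, with
a slope within ten per cent of a Bohr-Sommerfeld estimate. They left open
the number of bound states for $\lambda\le1/4$. Later numerical work treated
other boundary conditions \cite{KL} and shifted lattices \cite{LPW}.

The sharpest rigorous result that we know for the lattice problem is due to
Damanik and Teschl \cite{DT}: on the half-line, the number of levels below
$E$ is asymptotic to $-(\alpha/2\pi)\ln|E|$ as $E\to0_-$. This gives
$E_n=-\exp[-2\pi n/\alpha+o(n)]$, which implies neither the convergence of
$E_{n+1}/E_n$ nor the selection of an extension. For continuum potentials
with an inverse square tail, see \cite{KS} for the counting law and
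\cite{HM} for individual levels.

In the present paper we locate the individual levels. For the unregulated
antisymmetric problem with unit lattice spacing, we prove that for all
$n\ge0$ and all $\alpha>0$
\begin{equation}
\bigl|\alpha\,\ell(E_n)-\pi(n+1)-\delta(\alpha)\bigr|
\le\frac{5\,[1+\ell(E_n)]}{\alpha}\,\frac{|E_n|}{4+|E_n|},
\label{intro}
\end{equation}
where $\ell$ is the elliptic integral \eqref{ell} below and
\begin{equation}
\delta(\alpha):=\arg\frac{\Gamma(\frac12+i\alpha)\,\Gamma(\frac32+i\alpha)}
{\Gamma(1+i\alpha)^2},
\label{delta}
\end{equation}
with the principal value of the argument. In particular,
$E_n\sim-64\exp\{-2[\pi(n+1)+\delta]/\alpha\}$. We prove the same bound on
every shifted lattice, and we turn the asymptotic law into a convergent
expansion. We then treat the regulated potential and the range
$\lambda\le1/4$.

Several of our tools have precedents. Superselection sectors were treated as
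Bloch sectors in momentum space for the polymer oscillator in \cite{BPV}.
The $1/r^2$ problem with a minimal length was reduced to Heun's equation in
momentum space in \cite{BB}. Connection formulas for Heun's equation in
terms of gamma functions and power series are given in \cite{BILT,LN}, and
subsection \ref{sec:series} derives a formula of this type directly. The
reflection argument in subsection \ref{sec:full} is an instance of the
self-isospectrality described in \cite{DF}.

The plan of the paper is as follows. Section \ref{sec:schr} recalls the
Schr\"odinger spectrum. Section \ref{sec:pol} transforms the polymer problem
and proves the basic phase estimate. Section \ref{sec:results} derives the
spectra, and Section \ref{sec:conc} concludes.

\section{Schr\"odinger quantization}
\label{sec:schr}

Consider $-\partial_r^2-\lambda/r^2$ in $L_2(\mathbb R_+)$. For
$\lambda>1/4$ we label its self-adjoint extensions by an angle $\beta$,
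defined modulo $\pi$, in the convention of \cite{KLZ}. The bound states are
$\sqrt r\,K_{i\alpha}(\sqrt{-E}\,r)$, with the energies
\begin{equation}
-\exp\bigl[(2\beta+\pi-2\pi n)/\alpha\bigr],\qquad n\in\mathbb Z .
\label{tower}
\end{equation}
The tower thus determines $\beta$. For $0<\lambda\le1/4$, each extension has
at most one bound state \cite{narnhofer}.

\section{Polymer quantization}
\label{sec:pol}

The superselection sectors live on the lattices $\mu(\Delta+\mathbb Z)$, and
by reflection we may take $0\le\Delta\le\frac12$. Since the spacing $\mu$
only multiplies the energies by $\mu^{-2}$, we set $\mu=1$. The Hamiltonian
acts on square summable sequences by
\begin{equation}
(\widehat Hc)_m=2c_m-c_{m+1}-c_{m-1}-\lambda f_mc_m,\qquad\lambda>0 .
\label{H}
\end{equation}
The unregulated potential has $f_m=(m+\Delta)^{-2}$. For $\Delta=0$ it is
always understood with the antisymmetric condition $c_{-m}=-c_m$. The
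regulated potential of \cite{KLZ} has $\Delta=0$ and
\begin{equation}
f_m^{\rm reg}=\bigl(\sqrt{|m+1|}-\sqrt{|m-1|}\bigr)^4,
\end{equation}
and it admits both parities. The potential is unregulated until subsection
\ref{sec:reg}.

In all cases $\widehat H$ is bounded and self-adjoint, with essential
spectrum $[0,4]$. We list its negative eigenvalues with multiplicity as
$E_0\le E_1\le\cdots$, setting $E_n=0$ if the list has ended.

\subsection{Semiclassical polymer theory}

For $E=-\kappa^2<0$, define
\begin{equation}
R(p):=\sqrt{\kappa^2+4\sin^2(p/2)},\qquad
k^2:=\frac4{4+\kappa^2},\qquad k'^2:=\frac{\kappa^2}{4+\kappa^2}.
\end{equation}
The classical polymer orbit is $r=\sqrt\lambda/R(p)$. Its action is
$2\sqrt\lambda\,\ell$, where
\begin{equation}
\ell(E):=\int_0^\pi\frac{dp}{R(p)}=k\,\mathbf K(k).
\label{ell}
\end{equation}
Here $\mathbf K$ and $\mathbf E$ denote the complete elliptic integrals.
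From their standard properties \cite{DLMF},
\begin{equation}
k'\mathbf K\le\frac\pi2,\qquad
\frac{d\ell}{d\ln|E|}=-\frac{k\,\mathbf E}2\le-\frac k2,\qquad
\ell=\Bigl(1-\frac{\kappa^2}{16}\Bigr)\ln\frac8\kappa+O(\kappa^2),
\label{ellprop}
\end{equation}
the last as $\kappa\to0$. The Bohr-Sommerfeld rule of \cite{KLZ}, which
includes the shift $\lambda\to\lambda-\frac14$, reads
$\alpha\ell\in\pi\mathbb Z$. It gives the estimate
$\beta\approx\alpha\ln(8/\mu)-\pi/2$.

\subsection{Full quantum polymer theory}
\label{sec:full}

Let $\phi(p):=\sum_mf_mc_me^{i(m+\Delta)p}$, omitting $m=0$ when $\Delta=0$.
Then $-\phi''$ is the Fourier series of $c$, and $\widehat Hc=Ec$ is
equivalent to
\begin{equation}
-\phi''=\lambda\,\phi/R^2 .
\label{hill}
\end{equation}
The boundary condition is $\phi(p+2\pi)=e^{2\pi i\Delta}\phi(p)$ for
$\Delta>0$, and $\phi(0)=\phi(\pi)=0$ for $\Delta=0$.

At fixed $E$, this is a Sturm-Liouville problem for the coupling, with
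eigenvalues $0<\lambda_0(E)\le\lambda_1(E)\le\cdots$. Their inverses are the
eigenvalues of the Birman-Schwinger operator of \eqref{H}. Hence
\begin{equation}
E_n-E\ \text{ has the same sign as }\ \lambda_n(E)-\lambda .
\label{BS}
\end{equation}

We now pass to the variables $t:=\int_0^pdp/R$ and $w:=R^{-1/2}\phi$. In
terms of Jacobi functions of modulus $k$,
$R=(2/k)\dn\bigl((\ell-t)/k\bigr)$. Put $\eta:=\kappa^2/4$ and
$g(t):=\cn^2(t/k)$. The identity $\dn(u)\dn(\mathbf K-u)=k'$ gives
\begin{equation}
B:=\frac{R^2}4=\eta+g(\ell-t),\qquad
A:=\frac{\eta(1+\eta)}B=\eta+g(t).
\end{equation}
The function $b:=dR/dp=\sin p/R$ satisfies
\begin{equation}
b^2=1+2\eta-A-B,\qquad db/dt=A-B .
\label{b}
\end{equation}
Equation \eqref{hill} becomes $w''+(\lambda+b'/2-b^2/4)w=0$, that is,
\begin{equation}
w''+\bigl(\lambda-\tfrac14-U\bigr)w=0,\qquad
U(t):=-\tfrac34g(t)+\tfrac14g(\ell-t).
\label{w}
\end{equation}
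The potential $U$ is even and has period $2\ell$.

Let $w_1$ and $w_2$ be the solutions with $(w,w')=(0,1)$ and $(1,0)$,
respectively, at $t=0$. For an even potential, half the Hill discriminant
equals $w_1'w_2+w_1w_2'$ at the half-period \cite{MW}. Since
$w_1'w_2-w_1w_2'=1$, the Bloch condition is
\begin{equation}
-w_1(\ell)w_2'(\ell)=\sin^2\pi\Delta,\quad\text{or equivalently}\quad
w_1'(\ell)w_2(\ell)=\cos^2\pi\Delta .
\label{bloch}
\end{equation}
The function $v:=w_1'+bw_1/2$ obeys $v'-bv/2=-\lambda w_1$. Because
$b(\ell-t)=b(t)$, it follows that $v(\ell-t)$ again solves \eqref{w}.
Evaluating its Wronskian with $w_2$ at $t=0$ and $t=\ell$, where $b$
vanishes, gives $w_2'(\ell)=-\lambda w_1(\ell)$. In every sector, including
$\Delta=0$, the exact eigenvalue condition is therefore
\begin{equation}
\sqrt\lambda\,w_1(\ell)=\pm\sin\pi\Delta .
\label{exact}
\end{equation}

We shall need one estimate on $g$. Write $S:=\sn(t/k)$ for $0\le t\le\ell$.
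From $S'=\cn\dn/k$ and $\cn\le\dn$ we obtain $S'\ge1-S^2$ and
$(kS)'\le1-(kS)^2$. Thus $kS\le\tanh t\le S$, and
\begin{equation}
0\le\sech^2t-g(t)\le k'^2,\qquad e^{-2\ell}\le\sech^2\ell\le k'^2 .
\label{gbound}
\end{equation}

\subsection{Eigenstates and the analytic method}
\label{sec:method}

Let $\lambda>1/4$. By \eqref{gbound}, $U(t)$ differs from
$U_1(t)+U_0(\ell-t)$ by at most $\frac34k'^2$, where
$U_\nu:=(\frac14-\nu^2)\sech^2t$. We shall follow the phase of $w$ with the
help of the solutions for these two P\"oschl-Teller potentials.

The equation $\varphi''+(\alpha^2-U_\nu)\varphi=0$ has the solution
$\varphi_\nu=e^{i\alpha t}h_\nu$, where
\begin{equation}
h_\nu(t):={}_2F_1\bigl(\tfrac12+\nu,\tfrac12-\nu;1-i\alpha;\xi\bigr),
\qquad\xi:=(1+e^{2t})^{-1}.
\end{equation}
Its flux $\im(\bar\varphi_\nu\varphi_\nu')$ equals $\alpha$. Hence $h_\nu$
has no zeros, and $y_\nu:=h_\nu'/h_\nu$ satisfies
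\begin{equation}
y_\nu'+y_\nu^2+2i\alpha y_\nu=U_\nu,\qquad
\alpha+\im y_\nu=\alpha/|h_\nu|^2 .
\label{ricc}
\end{equation}

For $\nu\in\{0,1\}$ and $t\ge0$, we claim that
\begin{equation}
|h_\nu'|\le\frac{2|\frac14-\nu^2|}{\sqrt{1+\alpha^2}}\,e^{-2t},\qquad
|h_\nu-1|\le\frac{|\frac14-\nu^2|}{\sqrt{1+\alpha^2}}\,e^{-2t},\qquad
|h_1|\le1\le|h_0|\le\tfrac54 .
\label{hbound}
\end{equation}
Indeed, $dh_\nu/d\xi$ is $(\frac14-\nu^2)/(1-i\alpha)$ times
${}_2F_1(\frac32+\nu,\frac32-\nu;2-i\alpha;\xi)$, whose series is dominated
term by term by that of $(1-\xi)^{-2}$. With $\xi'=-2\xi(1-\xi)$ this gives
the first two bounds, and also $|h_0|\le\frac54$. Next, let $u$ be a real
solution that has unit amplitude at infinity and vanishes at $t_0$. The
quantity $u'^2+(\alpha^2-U_\nu)u^2$ equals $\alpha^2/|h_\nu(t_0)|^2$ at
$t_0$ and tends to $\alpha^2$ at infinity. Its derivative $-U_\nu'u^2$ is
nonpositive for $\nu=1$ and nonnegative for $\nu=0$. This proves
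$|h_1|\le1\le|h_0|$.

In terms of a Ferrers function,
$\varphi_\nu=\Gamma(1-i\alpha)\mathsf P^{i\alpha}_{\nu-1/2}(\tanh t)$. With
$z:=\frac14-\frac i2\alpha$, equations (14.5.1) and (14.5.2) of \cite{DLMF}
give
\begin{equation}
\varphi_\nu(0)=\frac{2^{i\alpha}\sqrt\pi\,\Gamma(1-i\alpha)}
{\Gamma(z+\frac{1+\nu}2)\Gamma(z+\frac{1-\nu}2)},\qquad
\varphi_\nu'(0)=-\frac{2^{1+i\alpha}\sqrt\pi\,\Gamma(1-i\alpha)}
{\Gamma(z+\frac\nu2)\Gamma(z-\frac\nu2)} .
\label{values}
\end{equation}
By the duplication formula, $h_1(0)h_0(0)$ equals
$\Gamma(1-i\alpha)^2/[\Gamma(\frac12-i\alpha)\Gamma(\frac32-i\alpha)]$.
By \eqref{hbound}, $|\arg h_1|+|\arg h_0|<\pi/2$. Hence
\begin{equation}
\arg h_1(0)+\arg h_0(0)=\delta,\qquad|\delta|<\pi/2 .
\end{equation}
Formula \eqref{values} also gives
\begin{equation}
\zeta_L:=i\alpha+y_1(0)=\frac{\lambda\,\Gamma(z)^2}{2\,\Gamma(z+\frac12)^2},
\qquad
\zeta_R:=i\alpha-\overline{y_0(0)}
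=\frac{2\,\Gamma(\bar z+\frac12)^2}{\Gamma(\bar z)^2}.
\end{equation}
Since $\bar z+\frac12=1-z$, both are positive multiples of $1/\sin^2\pi z$,
and so of $1+i\sinh\pi\alpha$. They thus have the same argument
$\gamma\in(0,\pi/2)$, with $\sin\gamma=\tanh\pi\alpha$.

For a nonzero real solution $w$ of \eqref{w} and for $\im\zeta>0$, define
\begin{equation}
Z:=w'-\bar\zeta w,\qquad\theta_\zeta:=\arg Z .
\end{equation}
The ordinary Pr\"ufer angle is $\theta_i$. We fix the branch by taking
$\theta_\zeta$ to be the increasing function of $\theta_i$ that agrees with
it at the multiples of $\pi$. As $\im Z=w\im\zeta$, we have
$|w/Z|\le1/\im\zeta$, and this has two consequences.

First, moving $\zeta$ along the straight segment from $\zeta_1$ to $\zeta_2$
shows that
\begin{equation}
|\theta_{\zeta_1}-\theta_{\zeta_2}|\le\int\frac{|d\zeta|}{\im\zeta}
\le\frac{|\zeta_1-\zeta_2|}{\sqrt{\im\zeta_1\im\zeta_2}} .
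\label{frame}
\end{equation}
Second, if $\zeta$ depends on $t$ then $Z'=-\bar\zeta Z-\bar\rho w$, where
$\rho:=\zeta'+\zeta^2+\alpha^2-U$. Hence
\begin{equation}
|\theta_\zeta'-\im\zeta|\le|\rho|/\im\zeta .
\label{flow}
\end{equation}

We choose
\begin{equation}
\zeta(t):=i\alpha+y_1(t)-\overline{y_0(\ell-t)} .
\label{zeta}
\end{equation}
Below, functions with index $1$ have the argument $t$ and those with index
$0$ have the argument $\ell-t$. By \eqref{ricc} and $|h_1|\le1\le|h_0|$,
\begin{equation}
\rho=U_1+U_0-U-2y_1\bar y_0,\qquad
\im\zeta=\alpha\bigl(|h_1|^{-2}+|h_0|^{-2}-1\bigr)
\ge\frac\alpha{|h_1h_0|^2} .
\end{equation}
The bounds \eqref{gbound} and \eqref{hbound} now give four estimates.
\begin{itemize}
\item The right-hand side of \eqref{flow} is at most
$\bigl(\frac34k'^2|h_1h_0|^2+2|h_1'h_0'h_1h_0|\bigr)/\alpha
\le\frac{195}{64}k'^2/\alpha$.
\item The integral $\int_0^\ell\im\zeta\,dt$ equals
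$\alpha\ell-\delta+\arg h_1(\ell)+\arg h_0(\ell)$. The last two terms
together have modulus at most $\frac\pi2k'^2/\alpha$.
\item By \eqref{frame}, replacing $\zeta(0)$ by $\zeta_L$ changes the
initial angle by at most $|h_0'||h_1|^2/\alpha\le\frac12k'^2/\alpha$.
\item Likewise, replacing $\zeta(\ell)$ by $\zeta_R$ changes the final angle
by at most $|h_1'||h_0|^2/\alpha\le\frac{75}{32}k'^2/\alpha$.
\end{itemize}
Adding these, we find that every nonzero real solution obeys
\begin{equation}
\bigl|\theta_{\zeta_R}(\ell)-\theta_{\zeta_L}(0)-\Phi\bigr|\le\varepsilon,
\qquad
\Phi(E):=\alpha\ell-\delta,\qquad
\varepsilon(E):=\frac{5(1+\ell)k'^2}\alpha .
\label{phase}
\end{equation}
This holds for all $\alpha>0$ and all $E<0$.

\section{Results}
\label{sec:results}

\subsection{The quantization rule}

Let $\lambda>1/4$ and $\chi:=\arcsin(\tanh\pi\alpha\,\sin\pi\Delta)$, and set
\begin{equation}
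\Theta_n:=\begin{cases}\pi(n+1),&\Delta=0,\\
\pi\lceil n/2\rceil+(-1)^n\chi,&0<\Delta\le\frac12 .\end{cases}
\end{equation}
Our main result is the following. \emph{For every $\alpha>0$, every
$\Delta$, every $n\ge0$ and every $E<0$,}
\begin{equation}
\Phi(E)-\Theta_n>\varepsilon(E)\ \Rightarrow\ E_n<E,\qquad
\Phi(E)-\Theta_n<-\varepsilon(E)\ \Rightarrow\ E_n>E .
\label{count}
\end{equation}
\emph{In particular, there are infinitely many levels, and each satisfies}
\begin{equation}
\bigl|\alpha\,\ell(E_n)-\delta(\alpha)-\Theta_n\bigr|\le\varepsilon(E_n).
\label{main}
\end{equation}

To prove this, note that $w_1$ and $w_2$ start with $\theta_{\zeta_L}=0$ and
$\theta_{\zeta_L}=\pi-\gamma$. Denote their values of
$\theta_{\zeta_R}(\ell)$ by $\Phi_1$ and $\Phi_2+\pi-\gamma$. By
\eqref{phase}, both $\Phi_j$ lie within $\varepsilon$ of $\Phi$. Now keep
$E$, $\zeta_R$ and $\gamma$ fixed, and vary the coupling in \eqref{w}. Both
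$\Phi_j$ increase with it, by Sturm comparison. In view of \eqref{BS}, it
suffices to show that at the coupling $\lambda_n(E)$,
\begin{equation}
\min(\Phi_1,\Phi_2)\le\Theta_n\le\max(\Phi_1,\Phi_2).
\label{between}
\end{equation}
For $\Delta=0$, the oscillation theorem gives $\Phi_1=\pi(n+1)$.

Let $0<\Delta<\frac12$. Write the final ordinary Pr\"ufer angles of $w_1$
and $w_2$ as $\vartheta_1$ and $\vartheta_2+\pi/2$. Then
$|\vartheta_1-\vartheta_2|<\pi/2$, and \eqref{bloch} reads
$\tan\vartheta_1\tan\vartheta_2=\tan^2\pi\Delta$. The two angles must hence
lie in a common quadrant $(n\pi/2,(n+1)\pi/2)$, $n\ge0$. For each $n$ they
do so on a nonempty interval of couplings, on which the product of tangents
runs monotonically over $(0,\infty)$. The $n$th interval therefore contains
exactly one eigenvalue, which is $\lambda_n(E)$.

At $t=\ell$ we have
$w/w'=\sin\theta_{\zeta_R}/[\,|\zeta_R|\sin(\theta_{\zeta_R}+\gamma)]$, so
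the same condition can be written as
\begin{equation}
\tau_+(\Phi_1)\,\tau_-(\Phi_2)=\tan^2\pi\Delta,\qquad
\tau_\pm(x):=\frac{\sin x}{\sin(\gamma\pm x)} .
\end{equation}
Put $x_j:=(-1)^n(\Phi_j-\pi\lceil n/2\rceil)$. For even $n$, the quadrant
condition says that $x_1\in(0,\pi-\gamma)$ and $x_2\in(0,\gamma)$, and the
equation is $\tau_+(x_1)\tau_-(x_2)=\tan^2\pi\Delta$. For odd $n$ the same
holds with $x_1$ and $x_2$ interchanged. The functions $\tau_\pm$ are
positive and strictly increasing on these intervals, and
\begin{equation}
\tau_+(\chi)\,\tau_-(\chi)=\frac{\sin^2\chi}{\sin^2\gamma-\sin^2\chi}
=\tan^2\pi\Delta .
\end{equation}
Hence $\chi$ lies between $x_1$ and $x_2$, which is \eqref{between}. The
case $\Delta=\frac12$ follows by the continuity of $\lambda_n(E)$ in
$\Delta$. This completes the proof.

We now take three limits of the rule.

\medskip\noindent\emph{Large $n$.}
At fixed $\alpha$, \eqref{main} and \eqref{ellprop} give
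\begin{equation}
E_n=-q_n\bigl[1+O(q_n|\ln q_n|)\bigr],\qquad
q_n:=64\exp\bigl[-2(\Theta_n+\delta)/\alpha\bigr].
\label{qn}
\end{equation}
Restoring $\mu$ and comparing with \eqref{tower}, we see that the sector
$\Delta=0$ selects the extension
\begin{equation}
\beta=\alpha\ln(8/\mu)-\frac\pi2-\delta(\alpha)\pmod\pi .
\label{beta}
\end{equation}
A shifted sector has two interlaced towers, with the parameters
$\beta\pm\chi$. From \eqref{delta},
\begin{equation}
\delta=(2-4\ln2)\alpha+O(\alpha^3)\quad(\alpha\to0),\qquad
\delta=-\frac1{4\alpha}+O(\alpha^{-2})\quad(\alpha\to\infty).
\end{equation}
Thus $\beta$ is not linear in $\alpha$. At $\mu=1$ its slope is $7\ln2-2$ at
$\alpha=0$, and it tends to the Bohr-Sommerfeld value $\ln8$ at large
$\alpha$.

The angle \eqref{beta} has no limit as $\mu\to0$. It is however constant
along $\mu_j=\mu_0e^{-\pi j/\alpha}$, and $E_{n+j}/\mu_j^2$ converges to the
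corresponding level of \eqref{tower} with an error
$O(\mu_j^2|\ln\mu_j|)$. This is the lattice form of the limit cycle known
for continuum regulators \cite{BC}.

\medskip\noindent\emph{Large $\alpha$.}
Take $\Delta=0$ and define $E_n^*$ by $\Phi(E_n^*)=\Theta_n$. From
\eqref{ellprop}, $\varepsilon\le8/\alpha$ and $1/k\le1+\pi/(2\ell)$ for all
$E$. For $\alpha\ge8$ we then have $\alpha\ell>\frac12$ at both $E_n$ and
$E_n^*$. Integrating the derivative in \eqref{ellprop} gives
\begin{equation}
\sup_{n\ge0}\bigl|\ln(E_n/E_n^*)\bigr|\le16(1+\pi\alpha)/\alpha^2 .
\end{equation}
At strong coupling the rule is hence accurate for the whole spectrum,
including the ground state.

\medskip\noindent\emph{Small $\alpha$.}
Again take $\Delta=0$, and apply \eqref{count} at $E=E_n^*(1\pm\alpha^2)$.
There $|\Phi-\Theta_n|$ is of order $\alpha^3$. Since
$\ell\ge\pi/\alpha-O(1)$, the error $\varepsilon$ is exponentially small in
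$1/\alpha$. Hence, uniformly in $n\ge0$,
\begin{equation}
E_n=-2^{14}e^{-4}\,e^{-2\pi(n+1)/\alpha}\bigl[1+O(\alpha^2)\bigr],
\qquad\alpha\to0 .
\end{equation}

\medskip
Equation \eqref{exact} also explains an observation in \cite{LPW}. The zeros
of $w_1(\ell)$ in $E$ are simple, because the weight $R^{-2}$ in
\eqref{hill} has a positive $E$-derivative. For small $\Delta$, each level
of the sector $\Delta=0$ therefore splits into a pair $\mathcal E(\Delta)$
and $\mathcal E(-\Delta)$, with a single analytic function $\mathcal E$. The
two shifts linear in $\Delta$ are exactly opposite. This symmetry was seen
numerically in \cite{LPW}, where its exactness was left open.

\subsection{A convergent expansion}
\label{sec:series}

\emph{Fix $\alpha$ and $\Delta$. For all sufficiently large $n$, $-E_n/q_n$
is a convergent power series in $q_n$ and $q_n\ln(64/q_n)$, whose
coefficients depend on $n$ at most through its parity. It begins}
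\begin{equation}
E_n=-q_n\Bigl[1-a\,q_n\ln\frac{64}{q_n}+O(q_n)\Bigr],\qquad
a:=\frac{\lambda(\lambda+1)}{16\alpha^2(1+\alpha^2)} .
\label{series}
\end{equation}

To show this, we construct a Floquet solution in the variable $B$. With
$\partial:=R\,d/dR$ and \eqref{b}, equation \eqref{hill} reads
\begin{equation}
(1+2\eta-A-B)\,\partial(\partial-1)\phi+(A-B)\,\partial\phi+\lambda\phi=0 .
\end{equation}
Let $\omega:=AB=\eta(1+\eta)$. The series $R^s\sum_{j\in\mathbb Z}v_jB^j$ is
a solution if
\begin{equation}
d_jv_j=s_{j-1}^2v_{j-1}+\omega s_js_{j+1}v_{j+1},
\label{rec}
\end{equation}
where $s_j:=s+2j$ and $d_j:=(1+2\eta)s_j(s_j-1)+\lambda$. Put $v_0=1$,
$v_j=X_jv_{j-1}$ for $j\ge1$, and $v_j=\omega Y_jv_{j+1}$ for $j\le-1$. Then
\eqref{rec} holds for $j\ne0$ if
\begin{equation}
X_j=\frac{s_{j-1}^2}{d_j-\omega s_js_{j+1}X_{j+1}},\qquad
Y_j=\frac{s_js_{j+1}}{d_j-\omega s_{j-1}^2Y_{j-1}} .
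\label{cf}
\end{equation}

At $(s,\eta)=(\frac12+i\alpha,0)$ we have $d_j=4j(j+i\alpha)$. In a small
complex neighbourhood of this point, $|d_j|\ge j^2$ for $j\ne0$, and the
right-hand sides of \eqref{cf} define a contraction on the sequences bounded
by a suitable constant $M\ge4$. The fixed point is analytic in $(s,\eta)$.
The remaining equation is $d_0=\omega(s_{-1}^2Y_{-1}+s_0s_1X_1)$. By the
implicit function theorem it determines $s=\frac12+i\hat\alpha(E)$,
analytic near $E=0$. To first order in $\eta$ it reads
\begin{equation}
\alpha^2-\hat\alpha^2-2\eta\lambda
=\eta\Bigl[\frac{s(s-2)^3}{4(1-i\alpha)}+\frac{s^3(s+2)}{4(1+i\alpha)}\Bigr]
=-\eta\,\frac{\lambda(2+3\lambda)}{2(1+\alpha^2)},
\end{equation}
so that $\hat\alpha=\alpha\,[1+aE+O(E^2)]$. We obtain the solution
\begin{equation}
\phi_+=R^s\Bigl[1+\sum_{j\ge1}X_1\cdots X_j\,B^j
+\sum_{j\ge1}Y_{-1}\cdots Y_{-j}\,A^j\Bigr],\qquad|A|,|B|<1/M .
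\end{equation}

At a fixed small $p>0$, $\phi_+$ and $\phi_+'$ are analytic in $E$.
Continuing with \eqref{hill}, so are $\phi_+(\pi)$ and the flux
$J:=\im(\bar\phi_+\phi_+')$, which equals $\alpha$ at $E=0$. For small
$E<0$, the nonzero constant $J$ equals $R^{s+\bar s-1}$ times a Laurent
series in $B$. Hence $s+\bar s-1$ is an even integer. It vanishes by
continuity, and so $\hat\alpha$ is real.

In the variable $p/\kappa$, both \eqref{hill} and
$A=(1+\eta)\kappa^2/R^2$ depend analytically on $E$. Continuing from a fixed
large value of $p/\kappa$ to zero shows that $\kappa^{-s}\phi_+(0)$ is
analytic in $E$. Since $R(0)=\kappa$ and $R(\pi)=2/k$,
\begin{equation}
\sqrt\lambda\,w_1(\ell)
=\sqrt{\frac{\lambda k}{2\kappa}}\;
\frac{\im\bigl[\overline{\phi_+(0)}\,\phi_+(\pi)\bigr]}J
=\im\bigl[G(E)\,(8/\kappa)^{i\hat\alpha(E)}\bigr],
\end{equation}
with $G$ analytic near $E=0$. Inserting the levels \eqref{qn} for $\Delta=0$
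and $\Delta=\frac12$ into \eqref{exact} shows that
$G(0)=\pm e^{-i\delta}\coth\pi\alpha$. As $|G(0)|>1$, the sine in
\eqref{exact} can be inverted analytically, and \eqref{main} identifies the
branch. For large $n$ we thus have exactly
\begin{equation}
\hat\alpha(E_n)\ln(8/\kappa_n)=\Theta_n+\delta+\Xi(E_n),
\label{exactrule}
\end{equation}
where $\kappa_n^2=-E_n$, and $\Xi$ is analytic, vanishes at $0$ and depends
on $n$ at most through its parity.

With $E_n=-q_ne^x$, \eqref{exactrule} becomes
\begin{equation}
\hat\alpha\,x=-\frac{\hat\alpha-\alpha}{E_n}\,e^x\,q_n\ln\frac{64}{q_n}-2\,\Xi .
\end{equation}
This equation is analytic in $x$, $q_n$ and $q_n\ln(64/q_n)$, and $x\to0$ by
\eqref{qn}. The implicit function theorem gives the claimed expansion.

Combining \eqref{exactrule} with \eqref{ellprop}, we find
\begin{equation}
\alpha\,\ell(E_n)-\delta-\Theta_n
=\frac{8\alpha^2+5}{256\,\alpha(1+\alpha^2)}\,|E_n|\,\ell(E_n)+O(E_n).
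\end{equation}
As $n\to\infty$, the bound \eqref{main} is therefore sharp up to a numerical
factor, for every $\alpha$.

\subsection{The regulated potential}
\label{sec:reg}

Let $E_n^+$ and $E_n^-$ be the symmetric and antisymmetric levels of the
regulated potential. \emph{For every $\alpha>0$ there are phases
$\delta^\pm(\alpha)$ such that}
\begin{equation}
E_n^\pm=-64\,e^{-2[\pi(n+1)+\delta^\pm]/\alpha}
\bigl[1+O(ne^{-2\pi n/\alpha})\bigr],
\label{regtower}
\end{equation}
\emph{and}
\begin{equation}
\delta-\min(\pi,2/\alpha)<\delta^+<\delta^-<\delta .
\label{order}
\end{equation}
The three schemes of \cite{KLZ} hence select three different extensions,
each of which is within $O(1/\alpha)$ of the Bohr-Sommerfeld estimate.

We first bracket the levels. For $m\ge1$, the definition gives
$1/f_m^{\rm reg}=m^2-\frac12-f_m^{\rm reg}/16$ and $0<f_m^{\rm reg}\le4$, so
\begin{equation}
\frac1{m^2-\frac12}\le f_m^{\rm reg}\le\frac1{m^2-\frac34} .
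\label{fbound}
\end{equation}
In the symmetric sector, half the quadratic form of $\widehat H+\kappa^2$ is
\begin{equation}
\sum_{m\ge0}|c_{m+1}-c_m|^2+\tfrac12\kappa^2|c_0|^2
+\sum_{m\ge1}(\kappa^2-\lambda f_m^{\rm reg})|c_m|^2 .
\label{form}
\end{equation}
Setting $c_0=0$ gives the antisymmetric form. Dropping instead the two
nonnegative terms that contain $c_0$ gives the antisymmetric form with
$f_1=4$ replaced by $4+1/\lambda$. Let $E_n[\sigma]$ be the antisymmetric
levels for $f_m=(m^2-\sigma^2)^{-1}$, $0\le\sigma<1$. The min-max principle
gives
\begin{equation}
E_n[\sigma_*]\le E_n^+\le E_n^-\le E_n[2^{-1/2}],\qquad
\sigma_*^2:=\frac{3\lambda+1}{4\lambda+1}.
\label{sandwich}
\end{equation}

For these comparison potentials, $-\phi''$ in \eqref{hill} is replaced by
$-\phi''-\sigma^2\phi$. This adds $-\sigma^2[\kappa^2+4g(\ell-t)]$ to $U$,
so we replace $y_0$ by $y_{2\sigma}$ in \eqref{zeta} and in $\zeta_R$. Fix
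$\alpha$ and let $E\to0$. At each $t$, one of the two $y$ terms is
$O(e^{-\ell})$, so $\im\zeta$ is bounded away from zero by \eqref{ricc}.
Also $\rho=O(\kappa^2)$. Equations \eqref{frame} and \eqref{flow} then give
\begin{equation}
\alpha\,\ell(E_n[\sigma])-\pi(n+1)\to
\delta_\sigma:=\arg h_1(0)+\arg h_{2\sigma}(0).
\label{sigmalimit}
\end{equation}
The arguments are continued from $t=\infty$, and so they are continuous in
$\sigma$. By \eqref{values} and the product formula for the gamma function,
\begin{equation}
\delta_\sigma=\delta-\sum_{j\ge0}\arg
\Bigl[1-\frac{\sigma^2}{(j+\frac34+\frac i2\alpha)^2}\Bigr].
\end{equation}
Each term of the sum increases strictly with $\sigma$. At $\sigma=1$ the sum
telescopes to $\arctan\frac1{2\alpha}+\arctan\frac3{2\alpha}$. Hence
\begin{equation}
\delta-\min(\pi,2/\alpha)<\delta_{\sigma_*}<\delta_{1/\sqrt2}<\delta .
\label{interval}
\end{equation}

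We next locate the levels modulo $\pi$. For $m\ge1$ let
$\mathcal L_\kappa c_m:=c_{m+1}+c_{m-1}
-(2+\kappa^2-\lambda f_m^{\rm reg})c_m$, and write
$W_m(u,v):=u_mv_{m+1}-u_{m+1}v_m$. The sequence $\psi_m:=m^{1/2+i\alpha}$
has $W_m(\bar\psi,\psi)\to2i\alpha$. Since
$f_m^{\rm reg}=m^{-2}+O(m^{-4})$, it also has
$\mathcal L_0\psi_m=O(m^{-7/2})$.

Let $u^0\ne0$ be a real solution of $\mathcal L_0u^0=0$, and let
$W_m:=W_m(u^0,\psi)$. For large $m$, Cramer's rule gives
$|u^0_m|\le C\sqrt m\,|W_m|$, and therefore
\begin{equation}
|W_m-W_{m-1}|=|u_m^0\,\mathcal L_0\psi_m|\le Cm^{-3}|W_m| .
\end{equation}
It follows that $W_m=W_\infty+O(m^{-2})$ with $W_\infty\ne0$, and that
$u_m^0=O(\sqrt m)$. The initial value Green function of $\mathcal L_0$ at
the sites $m$ and $j$ is consequently $O(\sqrt{mj})$.

Now let $u$ be an eigenstate with small $\kappa$ and $u_1=1$, so that
$u_0=2/(2+\kappa^2)$ or $u_0=0$ according to the parity. Let $u^0$ have the
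corresponding initial data at $\kappa=0$. For $m\le1+3\sqrt\lambda/\kappa$,
Gronwall's inequality gives
\begin{equation}
u_m=O(\sqrt m),\qquad u_m-u_m^0=O(\kappa^2m^{5/2}).
\end{equation}
For $m\ge3\sqrt\lambda/\kappa$ we have $\lambda f_m^{\rm reg}<\kappa^2$.
There $|u_m|$ is convex and tends to zero, so it is nonincreasing. Thus
$u_m=O(\kappa^{-1/2})$ for all $m\ge1/\kappa$.

We test $u$ against $P(x):=\sqrt x\,K_{i\alpha}(\kappa x)$, with $P(0)=0$.
Summation by parts gives
\begin{equation}
u_0P(1)+\sum_{m\ge1}u_m\,\mathcal L_\kappa P(m)=0 .
\label{green}
\end{equation}
Since $P''=(\kappa^2-\lambda/x^2)P$, Taylor's formula gives for $m\ge2$
\begin{equation}
\mathcal L_\kappa P(m)=\tfrac16\int_{-1}^1(1-|x|)^3P^{(4)}(m+x)\,dx
+\lambda(f_m^{\rm reg}-m^{-2})P(m).
\end{equation}
For $m\ge1/\kappa$ this is $O(\kappa^{7/2}e^{-\kappa m})$, so these terms
contribute $O(\kappa^2)$ to \eqref{green}. For $1\le m<1/\kappa$, the power
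series of $K_{i\alpha}$ gives
\begin{equation}
\mathcal L_\kappa P(m)=\re(\Lambda\,\mathcal L_0\psi_m)+O(\kappa^2m^{-3/2}),
\qquad\Lambda:=\Gamma(-i\alpha)(\kappa/2)^{i\alpha},
\end{equation}
and also $P(1)=\re\Lambda+O(\kappa^2)$. As
$W_\infty=u_0^0+\sum_{m\ge1}u_m^0\mathcal L_0\psi_m$, equation \eqref{green}
becomes
\begin{equation}
\re(\Lambda W_\infty)=O(\kappa^2|\ln\kappa|).
\end{equation}

The numbers $\alpha\ln(8/\kappa_n)-\pi(n+1)$ thus lie within
$O(\kappa_n^2|\ln\kappa_n|)$ of a coset of $\pi\mathbb Z$, which is fixed by
$\arg W_\infty$. By \eqref{sandwich} and \eqref{sigmalimit}, their limit
points lie in $[\delta_{\sigma_*},\delta_{1/\sqrt2}]$. This interval is
shorter than $\pi$ and contains at most one point of the coset, which proves
\eqref{regtower} with
\begin{equation}
\delta_{\sigma_*}\le\delta^+\le\delta^-\le\delta_{1/\sqrt2}.
\end{equation}
Finally, the map $u^0\mapsto W_\infty$ is real-linear and injective, and the
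two parities have independent $u^0$. Their cosets therefore differ, so
$\delta^+\ne\delta^-$. With \eqref{interval}, this proves \eqref{order}.

\subsection{$0<\lambda\le1/4$}

\emph{In this range the number of bound states is as in Table
\ref{tab:count}, where the threshold $\lambda_c$ satisfies}
\begin{equation}
0.196<3\sqrt3-5\le\lambda_c\le1-\tfrac14\sqrt{10}<0.210 .
\end{equation}

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|l|}
\hline
scheme & bound states\\
\hline
unregulated, $\Delta=0$ & none\\
unregulated, $\Delta>0$ & one\\
regulated, symmetric & one\\
regulated, antisymmetric & none for $\lambda\le\lambda_c$, one for $\lambda>\lambda_c$\\
\hline
\end{tabular}
\end{center}
\caption{The exact number of bound states for $0<\lambda\le1/4$.}
\label{tab:count}
\end{table}

The first row is Hardy's classical inequality \cite{HLP},
$\sum_{m\ge0}|c_{m+1}-c_m|^2\ge\frac14\sum_{m\ge1}|c_m|^2/m^2$ for $c_0=0$.
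In the second and third rows, the trial state $c_m=e^{-\epsilon|m|}$ has
negative energy for small $\epsilon>0$, so there is at least one bound state.

For $\Delta>0$, the function $\phi=\sin^{1/2}(p/2)$ is positive on
$(0,2\pi)$ and obeys $-\phi''\ge\phi/(4R^2)$. By Sturm comparison,
$\int|\phi'|^2\ge\frac14\int|\phi|^2/R^2$ for all Bloch functions with
$\phi(0)=0$. These have codimension one, so $\lambda_1(E)\ge\frac14$ for all
$E<0$. By \eqref{BS} there is no second bound state.

For the regulated potential, restrict \eqref{form} at $\kappa=0$ to the
states with $c_2=0$. The terms that contain $c_0$ or $c_1$ sum to
$|c_1-c_0|^2+(1-4\lambda)|c_1|^2\ge0$. The rest is nonnegative by Hardy's
inequality, since $f_m^{\rm reg}\le(m-2)^{-2}$ for $m\ge3$. Each parity
therefore has at most one bound state.

Let $\lambda_c$ be the largest coupling at which the antisymmetric
Hamiltonian is nonnegative. The function $\phi=\cos(p/2)\sin^s(p/2)$ is
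positive on $(0,\pi)$ and solves
\begin{equation}
-\phi''-\frac{(s+1)^2}4\,\phi=\frac{s(1-s)}{4\sin^2(p/2)}\,\phi .
\end{equation}
Taking $s=\sqrt3-1$ shows that the comparison potential with
$\sigma^2=\frac34$ has no bound state at $\lambda=s(1-s)=3\sqrt3-5$. By
\eqref{fbound}, $\lambda_c\ge3\sqrt3-5$.

Conversely, suppose that the antisymmetric Hamiltonian is nonnegative and
$\lambda\le1/4$. The zero energy solution with $u_0=0$ and $u_1=1$ is then
positive for $m\ge1$. It is hence concave and nondecreasing. Using
$u_2=2-4\lambda$ and $f_m^{\rm reg}\ge(m^2-\frac14)^{-1}$, we obtain
\begin{equation}
1-4\lambda=u_2-u_1\ge\lambda\sum_{m\ge2}f_m^{\rm reg}u_m
\ge\tfrac23\lambda(2-4\lambda).
\end{equation}
This forces $\lambda\le1-\frac14\sqrt{10}$, which completes the proof.

\section{Conclusions}
\label{sec:conc}

In momentum space, the polymer $1/r^2$ problem is a Hill equation whose
potential is uniformly close to a P\"oschl-Teller well and barrier. Their
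separation is the semiclassical action divided by $2\sqrt\lambda$, and their
phase shifts are the correction to the Bohr-Sommerfeld rule. The resulting
rule \eqref{main} covers all levels, all $\lambda>1/4$ and all
superselection sectors. It replaces the logarithmic asymptotics of \cite{DT}
for this potential by the closed form \eqref{qn} and the convergent
expansion \eqref{series}, and the fitted extension parameter of \cite{KLZ}
by \eqref{beta}.

The results also make precise how much Thiemann's regularization matters. It
leaves the limiting ratio of consecutive levels unchanged. It does however
multiply the highly excited levels by $\exp[2(\delta-\delta^\pm)/\alpha]$,
which lies strictly between $1$ and $e^{4/\alpha^2}$. In the antisymmetric
sector it also creates a bound state for $\lambda_c<\lambda\le1/4$, where
the unregulated potential has none. The regularization thus changes the
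spectrum at every $\lambda>\lambda_c$, and its relative effect on the tower
disappears at strong coupling.

We have bracketed $\delta^\pm$ and $\lambda_c$ but have not found them in
closed form. We have also not determined from which level onwards the
expansion \eqref{series} converges. The scattering states, for which $R^2$
in \eqref{hill} has real zeros, remain to be analysed.

\end{document}
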